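\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\fd}{f^\dagger}
\newcommand{\Pd}{P^M_{f^\dagger}}
\newcommand{\Pt}{\widetilde\Pi}

\title{Sharp Bernstein--von Mises theorems for linear inverse problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

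\begin{document}
\maketitle

\begin{abstract}
We study the posterior distribution of an unknown function observed through a linear operator in Gaussian white noise. For any Gaussian prior, and any linear parameter with values in a separable Banach space, we give necessary and sufficient conditions for the Bernstein--von Mises theorem with efficient centring. For the elliptic source problem in dimension $d$ and a prior with reproducing kernel Hilbert space $H^r$, the nonparametric theorem holds over interior test functions in $H^\beta$, at all true functions in $H^\alpha$, if and only if $\beta>2+d/2$ and $\alpha+\beta\ge r+2$. This closes the gap left by Giordano and Kekkonen, who required $\beta>2+d$ and $\alpha\ge r-d/2$. If the test functions are only required to vanish on the boundary, the second condition becomes $\alpha\ge r-1/2$. Finally, an inverse gamma prior on the variance removes the condition on the truth. The interior theorem then holds for every $\beta>2+d/2$ uniformly over the whole of $L^2$, and the same posterior contracts at the minimax rate for every $0<\alpha\le r$.
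\end{abstract}

\tableofcontents

\section{Introduction}

In many problems of imaging and of parameter identification for partial differential equations, the function of interest is seen only through a smoothing linear transformation and in the presence of noise. The usual continuous model is
\begin{equation}\label{model}
M_\e=Af+\e\W,\qquad \e>0,
\end{equation}
where $A:W_1\to W_2$ is a bounded linear operator between separable Hilbert spaces and $\W$ is Gaussian white noise on $W_2$.

The Bayesian approach \cite{Stuart} gives $f$ a prior, most often a Gaussian one such as a Mat\'ern process, chosen without reference to the singular value decomposition (SVD) of $A$. The posterior mean $\bar f$ is then a Tikhonov regulariser, and credible sets serve as its error bars. We ask exactly when these error bars are correct and efficient in the frequentist sense, that is, when the data come from a fixed $\fd$ and $\e\to0$.

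For regular parametric models the Bernstein--von Mises (BvM) theorem answers this question. In infinite dimensions the theorem fails in the $L^2$-norm \cite{Cox,Freedman}, but Castillo and Nickl \cite{CN13,CN14} showed that it can hold in weaker norms, in which the efficient Gaussian limit is tight. Precise results exist when the prior and $A$ are simultaneously diagonal \cite{KVZ,Leahu,RayThesis}, or nearly so \cite{NR}. Without this structure, BvM theorems were obtained for smooth functionals in \cite{MNP19,MNP21}. A nonparametric theorem for the Schr\"odinger equation was proved in \cite{Nickl}, in a weaker norm than tightness requires. More recently, \cite{BP} studied credible intervals in nonlinear problems for truths in the Cameron--Martin space of the prior, and \cite{GW} obtained Gaussian limits in Sobolev norms for differential forward maps and priors truncated at a level depending on the sample size.

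The closest work is that of Giordano and Kekkonen \cite{GK}. For general $A$ they prove a BvM theorem for $\langle f,\psi\rangle$ when $\psi\in A^*A(V_\Pi)$, where $V_\Pi$ is the reproducing kernel Hilbert space (RKHS) of the prior. They then consider the source problem for a second order elliptic operator on a domain $\OC\subset\R^d$, with $V_\Pi=H^r$ and a compactly supported $\fd\in H^\alpha$, $\alpha\ge r-d/2$. They prove a nonparametric theorem in $(H^\beta_K)^*$, $K\subset\OC$ compact, for $\beta>2+d$. The limit exists as soon as $\beta>2+d/2$, and the gap is discussed in \cite[Remark 15]{GK}. To our knowledge it has remained open.

Our first contribution is a characterisation of the BvM property for all Gaussian priors and all Banach space valued linear parameters (Theorems \ref{thm:iff} and \ref{thm:when}). In particular, whenever the efficient limit is tight, the property holds at prior-almost every $\fd$.

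Our second contribution is the exact range of validity for the elliptic source problem (Theorem \ref{thm:main}). The nonparametric theorem holds in $(H^\beta_K)^*$ at all $\fd\in H^\alpha$ if and only if
\[
\beta>2+d/2\qquad\text{and}\qquad \alpha+\beta\ge r+2 .
\]
Under the hypotheses of \cite{GK} the second condition follows from the first. We also remove the support conditions, find a different threshold at the boundary, and determine the largest class of admissible functionals (Theorem \ref{thm:semi}).

Our third contribution concerns the condition on $\fd$, which for a fixed Gaussian prior cannot be dropped. It disappears if the prior variance is given an inverse gamma distribution. The BvM approximation then holds with a deterministic error bound that does not involve $\fd$ (Theorems \ref{thm:student} and \ref{thm:adapt}), so that credible balls are asymptotically exact confidence sets uniformly over all of $L^2$. Earlier adaptive BvM theorems \cite{Ray17,AC} concern direct observations, series priors and smoothness classes of truths.

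The proofs use conjugacy in place of the Laplace transform method of \cite{GK}, and so are confined to linear problems with conditionally Gaussian priors. The posterior of $Af$ is always diagonal in the eigenbasis of the prior covariance of $Af$. This basis is not explicit, but the Hilbert scale it generates can be identified by interpolation. That idea is classical in regularisation theory \cite{Natterer}, as are converse results in terms of spectral projections \cite{Neubauer}, and Hilbert scales were used for contraction rates in \cite{ALS,GVY}. In the diagonal case, a trade-off between the smoothness of $\fd$ and of $\psi$ like the one above appears in \cite{KVZ}. Our treatment of the random variance builds on the study of the marginal likelihood in \cite{SVZ}. That heavy tails limit the influence of a prior goes back to \cite{Dawid}.

Section \ref{sec:general} contains the general results and Section \ref{sec:examples} three examples. Section \ref{sec:nonpar} gives the nonparametric theorems for the elliptic source problem. The proofs are in Section \ref{sec:proofs}, and the standard facts they use are stated in Appendix \ref{app}.

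We write $\lesssim$ for inequalities up to a constant independent of $\e$ and of the running indices, and $\simeq$ for two-sided bounds. The letters $g,g_1,g_2,\dots$ denote independent $\NC(0,1)$ variables. For laws on a separable Banach space, $d_{BL}$ is the bounded Lipschitz metric, which metrises weak convergence, and $d_W\ge d_{BL}$ is the Wasserstein metric of order one.

\section{General posterior results}\label{sec:general}

\subsection{A necessary and sufficient condition}

Let $P^M_f$ be the law of $M_\e$ in \eqref{model}. These laws are mutually equivalent, with densities
\[
p_f=\frac{dP^M_f}{dP^M_0}=\exp\Big(\frac{M_\e(Af)}{\e^2}-\frac{\|Af\|^2}{2\e^2}\Big).
\]
Let $\Pi$ be a centred Gaussian Borel measure on $W_1$ with RKHS $V_\Pi$. The posterior is proportional to $p_f\,d\Pi(f)$, and $\bar f$ is its mean. We assume that $\Pi$ has full support and that $A$ has dense range. For $\fd$ in the support of $\Pi$ this is a normalisation: replace $W_1$ by that support and $W_2$ by the closure of its image. For notational convenience $W_2$ is infinite-dimensional.

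The covariance operator $\Sigma$ of $Af$, $f\sim\Pi$, is then injective and of trace class. Let $(e_j)$ be an orthonormal eigenbasis, with eigenvalues $\kappa_1\ge\kappa_2\ge\dots>0$. For $w\in W_2$ put $w_j=\langle w,e_j\rangle$ and
\[
\|w\|_\theta^2=\sum_j\kappa_j^{-\theta}w_j^2\quad(\theta\in\R),\qquad
X_\theta=\{w\in W_2:\|w\|_\theta<\infty\}\quad(\theta\ge0).
\]
Thus $X_0=W_2$, and $X_1=A(V_\Pi)$ is the RKHS of $Af$. Let $S_t$ be the orthogonal projection onto the closed span of $\{e_j:\kappa_j\le t\}$. Note that
\begin{equation}\label{jackson}
\|S_tw\|\le t^{\theta/2}\|w\|_\theta,\qquad\theta\ge0 .
\end{equation}

A \emph{parameter} is a bounded linear map $\Psi$ from $W_1$ to a separable Banach space $\B$. We call it \emph{regular} if $\Psi=TA$ for a bounded operator $T:W_2\to\B$ such that $\sum_jg_jTe_j$ converges almost surely. The law $\mu$ of this series is the centred Gaussian measure with
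\[
\int\langle x,x^*\rangle^2d\mu(x)=\|T^*x^*\|^2,\qquad x^*\in\B^* .
\]
It does not depend on the prior, and its covariance is the information lower bound for estimating $\Psi f$; see \cite{vdV91} and \cite[Appendix A]{GK}. If $\B$ is a Hilbert space, regularity means that $T$ is Hilbert--Schmidt. A functional $\langle\cdot,\psi\rangle$ is regular if and only if $\psi=A^*h$ for some $h\in W_2$, and then $\mu=\NC(0,\|h\|^2)$.

For regular $\Psi$, the statistic $\hat\Psi_\e=\sum_jM_\e(e_j)Te_j$ is exactly efficient, since $\e^{-1}(\hat\Psi_\e-\Psi\fd)\sim\mu$ under $\Pd$. We say that \emph{the BvM property holds for $\Psi$ at $\fd$} if
\begin{equation}\label{bvm}
\hat\nu_\e:=\LC\big(\e^{-1}(\Psi f-\hat\Psi_\e)\,\big|\,M_\e\big)
\quad\text{satisfies}\quad d_{BL}(\hat\nu_\e,\mu)\to0
\end{equation}
in $\Pd$-probability as $\e\to0$. We also set
\[
\nu_\e=\LC\big(\e^{-1}\Psi(f-\bar f)\,\big|\,M_\e\big),\qquad
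b_\e=\e\,T(\Sigma+\e^2)^{-1}A\fd,\qquad
\omega_\e=\E\Big\|\sum_j\frac{\e^2}{\kappa_j+\e^2}\,g_jTe_j\Big\|.
\]

\begin{theorem}\label{thm:iff}
Let $\Psi$ be a parameter.
\begin{enumerate}
\item The law $\nu_\e$ does not depend on the data. If it converges weakly along some sequence $\e_n\to0$, then $\Psi$ is regular. If $\Psi$ is regular, then $d_W(\nu_\e,\mu)\le\omega_\e\to0$.
\item Let $\Psi$ be regular and $\fd\in W_1$. For all $\e>0$,
\begin{equation}\label{twosided}
\big|\,\E_{\fd}\,d_W(\hat\nu_\e,\mu)-\|b_\e\|\,\big|\le2\omega_\e .
\end{equation}
Moreover, the following are equivalent: (a) the BvM property holds at $\fd$; (b) $\|b_\e\|\to0$; (c) $\e^{-1}\Psi(\bar f-\fd)$ converges in distribution to $\mu$.
\end{enumerate}
\end{theorem}

Thus the shape of the posterior about its own mean says nothing about $\fd$. Frequentist validity depends on the centring, which is why we use \eqref{bvm} as the definition. The next theorem says when the bias $b_\e$ vanishes.

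\begin{theorem}\label{thm:when}
\begin{enumerate}
\item For every regular $\Psi$, the BvM property holds at $\Pi$-almost every $\fd$.
\item Let $\Psi=TA$ be regular and $0\le\theta\le1$. If
\begin{equation}\label{spectral}
\|TS_t\|=O\big(t^{(1-\theta)/2}\big)\qquad\text{as }t\to0,
\end{equation}
then the BvM property holds at every $\fd$ with $A\fd\in X_\theta$. Conversely, if $X_\theta\subset A(W_1)$ and the property holds at every such $\fd$, then \eqref{spectral} holds.
\item For a given $\fd$, the BvM property holds for all regular parameters if and only if $\|S_tA\fd\|=O(t^{1/2})$ as $t\to0$. This is so in particular for $\fd\in V_\Pi$.
\end{enumerate}
\end{theorem}

\begin{remark}
For the functional $\psi=A^*h$ we have $\|TS_t\|=\|S_th\|$. The source condition in \cite[Theorem 2]{GK} says that $h\in X_1$. By \eqref{jackson}, that theorem is contained in the case $\theta=0$ of part 2, and its condition on the concentration function is needed only to put $\fd$ in the support of $\Pi$. Part 1 contrasts with the $L^2$-norm, for which the BvM theorem can fail at almost every $\fd$ \cite{Freedman}. The null set in part 1 depends on $\Psi$. Indeed, $\kappa_j^{-1/2}\|S_{\kappa_j}Af\|\ge|\kappa_j^{-1/2}(Af)_j|$ is unbounded $\Pi$-almost surely, so the condition in part 3 defines a null set.
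\end{remark}

\subsection{Uncertainty quantification}

Let $\Psi\ne0$ be regular, $\gamma\in(0,1)$, and $\Phi(t)=\mu(\|x\|\le t)$. With $\bar\Psi$ the posterior mean of $\Psi f$, consider the credible ball
\begin{equation}\label{ball}
C_\e=\{x\in\B:\|x-\bar\Psi\|\le R_\e\},
\end{equation}
where $R_\e$ is the smallest radius for which $\Psi f\in C_\e$ has posterior probability at least $1-\gamma$.

\begin{corollary}\label{cor:uq}
We have $R_\e/\e\to\Phi^{-1}(1-\gamma)$. If the BvM property holds at $\fd$, then $\Pd(\Psi\fd\in C_\e)\to1-\gamma$. If $\limsup_{\e\to0}\|b_\e\|=\infty$, then $\liminf_{\e\to0}\Pd(\Psi\fd\in C_\e)=0$.
\end{corollary}

\subsection{Priors with random variance}

Fix $a_0,b_0>0$ and let $\Pt$ be the Student process prior given by
\begin{equation}\label{student}
f=\tau f',\qquad f'\sim\Pi,\qquad \tau^{-2}\sim\mathrm{Gamma}(a_0,b_0)\ \text{ independent of }f',
\end{equation}
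where $a_0$ is the shape and $b_0$ the rate. Like $\Pi$, this prior does not depend on $\e$.

\begin{theorem}\label{thm:student}
Let $\Psi=TA$, and suppose that for some $0<\theta<1$ and $C_T<\infty$
\begin{equation}\label{dominated}
\sum_j\kappa_j^\theta<\infty,\qquad \|Tw\|^2\le C_T\|w\|_{-\theta}^2\quad\text{for all }w\in W_2 .
\end{equation}
Then $\Psi$ is regular, and there are numbers $\eta_\e\to0$ such that, for every $\fd\in W_1$, the posterior arising from $\Pt$ satisfies
\begin{equation}\label{sure}
d_W\Big(\LC\big(\e^{-1}(\Psi f-\hat\Psi_\e)\,\big|\,M_\e\big),\mu\Big)\le\eta_\e\qquad\Pd\text{-almost surely.}
\end{equation}
If $\kappa_j\lesssim j^{-p}$ with $p\theta>1$, then $\eta_\e\lesssim\e^{(p\theta-1)/(p+1)}$. If $\Psi\neq0$, the credible balls \eqref{ball} of this posterior satisfy
\begin{equation}\label{honest}
\sup_{\fd\in W_1}\big|\Pd(\Psi\fd\in C_\e)-(1-\gamma)\big|\to0 .
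\end{equation}
\end{theorem}

The supremum in \eqref{honest} is over the whole space, with no bound on the smoothness or the size of $\fd$.

\section{Examples}\label{sec:examples}

We revisit the three examples of \cite{GK}, and use its notation for Sobolev spaces on a bounded smooth domain $\OC\subset\R^d$. Thus $H^s=H^s(\OC)$, and $H^s_K$ consists of the elements supported in a compact set $K\subset\OC$. For $s>1/2$, $H^s_0$ consists of the elements with zero trace; no condition is put on their derivatives. The examples rest on the identity $X_\theta=[W_2,A(V_\Pi)]_\theta$, $0<\theta<1$; see (A4).

\subsection{Elliptic inverse problems}

\begin{example}
Let $\OC$ be, for this example only, a closed $d$-dimensional manifold. Let $A$ be an elliptic operator of order $-t\le0$ that is an isomorphism $H^s\to H^{s+t}$ for all $s$. Take $W_1=H^{-t}$, $W_2=L^2$ and $V_\Pi=H^r$ with $r+t>d/2$. Let $\Psi$ be the inclusion into $H^{-\beta}$, $\beta\ge t$, and let $\alpha\ge-t$. Then $\Psi$ is regular and has the BvM property at every $\fd\in H^\alpha$ if and only if
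\[
\beta>t+d/2\qquad\text{and}\qquad\alpha+\beta\ge r+t .
\]
The range indicated in \cite[Section 4]{GK} is $\beta>t+d$.

To see this, note that $T=A^{-1}:L^2\to H^{-\beta}$ is Hilbert--Schmidt exactly when $\beta>t+d/2$, and that $X_\theta=H^{\theta(r+t)}$ for $0\le\theta\le1$. Put $\vartheta=(\beta-t)/(r+t)$ and $\theta=(\alpha+t)/(r+t)$. If both are at most $1$, then $X_\theta=A(H^\alpha)$ and, by duality, $\|Tw\|\simeq\|w\|_{-\vartheta}$. Hence \eqref{spectral} holds if and only if $\vartheta+\theta\ge1$, which is the second condition. If $\vartheta>1$ or $\theta>1$, the second condition holds automatically, and so does the BvM property, by Theorem \ref{thm:when}.2 with exponent $0$ or $1$ respectively.
\end{example}

\subsection{An elliptic boundary value problem}\label{sec:bvp}

Let $Lu=-\sum_{i,j}\partial_j(a_{ij}\partial_iu)$ be uniformly elliptic, with $a_{ij}=a_{ji}\in C^\infty(\overline\OC)$. We observe in white noise the solution $u=L^{-1}f$ of
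\[
Lu=f\ \text{ in }\OC,\qquad u=0\ \text{ on }\partial\OC .
\]
Thus $A=L^{-1}$ and $W_1=W_2=L^2$. The prior $\Pi$ is any centred Gaussian measure on $L^2$ with $V_\Pi=H^r$, $r>d/2$, up to equivalence of norms. The Mat\'ern process of smoothness $r-d/2$ is an example. The functional $\langle\cdot,\psi\rangle_{L^2}$ is regular if and only if $\psi\in H^2_0$, and then $\mu=\NC(0,\|L\psi\|_{L^2}^2)$.

\begin{theorem}\label{thm:semi}
Let $\psi\in H^2_0$ and $\alpha\ge0$. If $\alpha\ge r$, the BvM property holds for $\langle\cdot,\psi\rangle_{L^2}$ at every $\fd\in H^\alpha$. If $\alpha<r$, it holds at every $\fd\in H^\alpha$ if and only if
\begin{equation}\label{maxclass}
\inf_{v\in H^{r+2}_0}\big\{\|L\psi-v\|_{L^2}+t\|v\|_{H^{r+2}}\big\}=O\big(t^{(r-\alpha)/(r+2)}\big)\qquad\text{as }t\to0 .
\end{equation}
For compactly supported $\psi$, condition \eqref{maxclass} is equivalent to $\psi\in B^{r+2-\alpha}_{2,\infty}(\OC)$.
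\end{theorem}

In \cite[Theorem 11]{GK} it is assumed that $\alpha\ge r-d/2$ and $\psi\in H^\beta$ with $\beta>2+d/2$, both $\fd$ and $\psi$ being compactly supported. At $\alpha=r-d/2$ the exact class is the larger Besov space $B^{2+d/2}_{2,\infty}$. It grows with $\alpha$ until it contains every regular functional.

\subsection{The heat equation}

\begin{example}
Let $A=e^{t_0\Delta}$ be the Dirichlet heat semigroup at time $t_0>0$, with $W_1=W_2=L^2$ and $V_\Pi=H^r$, $r>d/2$. The temperature $\Psi f=e^{t_1\Delta}f\in L^2$ at time $t_1$ is regular if and only if $t_1>t_0$. In that case the BvM property holds at every $\fd\in L^2$. In particular it holds for every functional $\psi\in e^{t_1\Delta}(L^2)$, whereas \cite[Example 10]{GK} requires $\psi\in e^{2t_0\Delta}(H^r)$.

Indeed, $T=e^{(t_1-t_0)\Delta}$ is Hilbert--Schmidt exactly when $t_1>t_0$. For $s>t_0$ the operator $e^{s\Delta}$ is bounded from $L^2$ to $A(H^r)=X_1$. By interpolation, $e^{s\Delta}:L^2\to X_\theta$ is bounded whenever $0<\theta\le1$ and $s>\theta t_0$. Choose $\vartheta\in(0,1)$ with $\vartheta t_0<t_1-t_0$. Then $\|TS_t\|=\|S_tT\|\lesssim t^{\vartheta/2}$ and $A\fd\in X_{1-\vartheta}$, so Theorem \ref{thm:when}.2 applies.
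\end{example}

\section{Nonparametric Bernstein--von Mises theorems for the elliptic boundary value problem}\label{sec:nonpar}

We keep the setting of Section \ref{sec:bvp}, and fix a compact set $K\subset\OC$ with non-empty interior. For a closed subspace $\FC$ of $H^\beta$ we regard $f$ as the element $\Psi f=\langle f,\cdot\rangle_{L^2}$ of $\FC^*$, and speak of the BvM property \emph{in $\FC^*$}. For $\beta>2+d/2$ we use the three spaces
\[
H^\beta_K\ \subset\ H^\beta_{00}:=\{\psi\in H^\beta:\ \psi=L\psi=0\text{ on }\partial\OC\}\ \subset\ H^\beta_0 .
\]
The last is the largest possible, since regular functionals vanish on $\partial\OC$. The limit $\mu$ is the law of the centred Gaussian process on $\FC$ with covariance $\langle L\psi,L\psi'\rangle_{L^2}$.

\begin{theorem}\label{thm:main}
Let $V_\Pi=H^r$, $r>d/2$, and let $\alpha,\beta\ge0$.
\begin{enumerate}
\item If $\beta\le2+d/2$, the laws $\nu_\e$ have no weak limit point in $(H^\beta_K)^*$. If $\beta>2+d/2$, then $d_W(\nu_\e,\mu)\to0$ in the dual of each of the three spaces.
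\item Let $\beta>2+d/2$. If $\alpha+\beta\ge r+2$, the BvM property holds in $(H^\beta_{00})^*$, and hence in $(H^\beta_K)^*$, at every $\fd\in H^\alpha$. If $\alpha+\beta<r+2$, there is an $\fd\in H^\alpha_K$ at which it fails in both spaces, and at which the coverage of the credible balls has lower limit zero.
\item Let $\beta>2+d/2$. The BvM property holds in $(H^\beta_0)^*$ at every $\fd\in H^\alpha$ if and only if $\alpha\ge r-1/2$.
\end{enumerate}
\end{theorem}

\begin{remark}[The boundary]
The threshold in part 3 does not improve with $\beta$. For $\alpha<r-1/2$ the property fails, at some $\fd\in H^\alpha$, already for the single smooth test function $\psi=L^{-1}1$. When $d\ge2$ this includes the case $\alpha=r-d/2$, so the two support conditions of \cite{GK} cannot both be dropped without some restriction at the boundary. On the other hand, by Theorem \ref{thm:when}.1, the property holds in $(H^\beta_0)^*$ at $\Pi$-almost every $\fd$.
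\end{remark}

The credible sets in \cite[Remark 14]{GK} have a diameter in $L^2(K')$, $K'\subsetneq K$, that is bounded at a polynomially suboptimal rate. Intersecting with a second ball, an idea from \cite{CN13,Ray17}, gives the minimax rate on all of $\OC$. Let $\sigma_\e^2=\E[\|f-\bar f\|_{L^2}^2\,|\,M_\e]$, which is not random.

\begin{corollary}\label{cor:diam}
Let $\beta>2+d/2$ and $\fd\in H^\alpha$ with $\alpha=r-d/2$. Let $C_\e$ be the ball \eqref{ball} in $(H^\beta_{00})^*$, and put $\widetilde C_\e=\{f\in L^2:\Psi f\in C_\e,\ \|f-\bar f\|_{L^2}\le2\sigma_\e\}$. Then
\[
\Pi(\widetilde C_\e\,|\,M_\e)\to1-\gamma,\qquad \Pd(\fd\in\widetilde C_\e)\to1-\gamma,\qquad \sigma_\e\simeq\e^{\alpha/(\alpha+2+d/2)} .
\]
\end{corollary}

By Theorem \ref{thm:main}, a Gaussian prior has the interior BvM property at all $\fd\in L^2$ only if $r\le\beta-2$. Such a rough prior has a large posterior spread $\sigma_\e$ however smooth the truth is. The Student prior avoids this conflict.

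\begin{theorem}\label{thm:adapt}
Let $\Pt$ be the prior \eqref{student}, with $V_\Pi=H^r$ for any $r>d/2$.
\begin{enumerate}
\item For every $\beta>2+d/2$, the conclusions \eqref{sure} and \eqref{honest} hold in $(H^\beta_{00})^*$ and in $(H^\beta_K)^*$, with $\fd$ ranging over all of $L^2$. If $\beta<r+4$, then $\eta_\e\lesssim\e^{(\beta-2-d/2)/(r+2+d/2)}$.
\item If $\fd\in H^\alpha$ with $0<\alpha\le r$, then for $C$ large enough, in $\Pd$-probability,
\[
\Pt\big(\|f-\fd\|_{L^2}>C\e^{\alpha/(\alpha+2+d/2)}\,\big|\,M_\e\big)\to0 .
\]
\end{enumerate}
\end{theorem}

Part 2 is included to show that part 1 is not obtained by undersmoothing. For related adaptive rates with scale mixtures of Gaussian priors see \cite{SVZ,RS,GVY}.

\section{Proofs}\label{sec:proofs}

Throughout we write $u=Af$, $u^\dagger=A\fd$, $y_j=M_\e(e_j)/\e$, $\xi_j=\W(e_j)$ and
\[
q_j=q_j(\lambda)=\frac{\kappa_j}{\kappa_j+\lambda},\qquad\lambda>0 .
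\]
Suppose that $f=\tau f'$ with $f'\sim\Pi$ and $\tau$ fixed, and put $\lambda=\e^2/\tau^2$. The $u_j$ are independent $\NC(0,\tau^2\kappa_j)$ variables and $\e y_j=u_j+\e\xi_j$. Given the data, the $u_j$ are therefore independent $\NC(\e q_jy_j,\e^2q_j)$ variables. This holds almost surely under the Bayesian marginal law of $M_\e$, and hence under the equivalent law $\Pd$. For regular $\Psi$, the posterior law of $\e^{-1}(\Psi f-\hat\Psi_\e)$ is thus the law, with $y$ fixed, of
\begin{equation}\label{rep}
\sum_jq_j^{1/2}g_jTe_j-\sum_j(1-q_j)y_jTe_j .
\end{equation}
For the prior $\Pi$ itself, $\lambda=\e^2$.

\subsection{Proofs of Theorem \ref{thm:iff} and Corollary \ref{cor:uq}}

\paragraph{Step I: Regularity is necessary.}
In the Bayesian model $f$ and $M_\e$ are jointly Gaussian, so $f-\bar f$ is independent of $M_\e$. Hence $\nu_\e$ is a non-random centred Gaussian measure. Conditional expectation is orthogonal projection, so the variance of $x^*\in\B^*$ under $\nu_\e$ is
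\begin{equation}\label{var}
v_\e(x^*)=\inf_{h\in W_2}\Big\{\e^{-2}\,\E^\Pi\big(\langle\Psi f,x^*\rangle-\langle Af,h\rangle\big)^2+\|h\|^2\Big\}.
\end{equation}
Suppose that $\nu_{\e_n}\to\nu$ weakly. Then $\nu$ is centred Gaussian and $v_{\e_n}(x^*)\to v(x^*):=\int\langle x,x^*\rangle^2d\nu\le C^2\|x^*\|^2$. Let $h_n$ attain the infimum in \eqref{var} to within $1/n$. The sequence $(h_n)$ has a weak limit point $h$ with $\|h\|^2\le v(x^*)$, and $\langle Af,h_n\rangle\to\langle\Psi f,x^*\rangle$ in $L^2(\Pi)$. It follows that $\langle\Psi f,x^*\rangle=\langle Af,h\rangle$ for $\Pi$-almost all $f$, and so for all $f$, as $\Pi$ has full support. Using this $h$ in \eqref{var} shows that $v(x^*)=\|h\|^2$.

Taking the supremum over $\|x^*\|\le1$ gives $\|\Psi f\|\le C\|Af\|$. Hence $\Psi=TA$ with $T$ bounded and $T^*x^*=h$. Since $v(x^*)=\sum_j\langle Te_j,x^*\rangle^2$, the series $\sum_jg_jTe_j$ converges almost surely by (A1).

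\paragraph{Step II: Coupling.}
Let $\Psi$ be regular and $G=\sum_jg_jTe_j$. By (A2), for every $n$,
\[
\omega_\e\le(1-q_n)\,\E\Big\|\sum_{j\le n}g_jTe_j\Big\|+\E\Big\|\sum_{j>n}g_jTe_j\Big\| .
\]
Letting $\e\to0$ and then $n\to\infty$ gives $\omega_\e\to0$. The first series in \eqref{rep} has law $\nu_\e$. As $0\le1-q_j^{1/2}\le1-q_j$, its expected distance from $G$ is at most $\omega_\e$, again by (A2). This proves part 1.

Under $\Pd$ the second series in \eqref{rep} equals $b_\e+Z_\e$, where $Z_\e=\sum_j(1-q_j)\xi_jTe_j$ and $\E\|Z_\e\|=\omega_\e$. Writing $\mu_b$ for the law of $G-b$, we obtain
\begin{equation}\label{couple}
\E_{\fd}\,d_W(\hat\nu_\e,\mu_{b_\e})\le2\omega_\e,\qquad
\e^{-1}\Psi(\bar f-\fd)=\sum_j\xi_jTe_j-Z_\e-b_\e .
\end{equation}
Since $d_W(\mu_b,\mu)=\|b\|$, the first inequality gives \eqref{twosided}.

By \eqref{couple}, each of (a) and (c) is equivalent to $d_{BL}(\mu_{b_\e},\mu)\to0$, and (b) implies this. For the converse, take a unit vector $x^*$ with $\langle b,x^*\rangle=\|b\|$. The test function $\frac12\tanh\langle\cdot,x^*\rangle$ gives
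\[
d_{BL}(\mu_b,\mu)\ge\tfrac12\min_{0\le\sigma\le\|T\|}\E\tanh(\|b\|+\sigma g).
\]
The right side is nondecreasing in $\|b\|$ and positive for $b\neq0$. Hence $\|b_\e\|\to0$. \qed

\paragraph{Proof of Corollary \ref{cor:uq}.}
By (A3), $\Phi$ is continuous and strictly increasing. Therefore $\nu_\e\to\mu$ implies $R_\e/\e\to\Phi^{-1}(1-\gamma)$, and (c) gives the limiting coverage $1-\gamma$. If $\|b_{\e_n}\|\to\infty$, then $\e_n^{-1}\|\Psi(\bar f-\fd)\|\to\infty$ in probability by \eqref{couple}, while $R_{\e_n}/\e_n$ stays bounded. \qed

\subsection{Proof of Theorem \ref{thm:when}}

By Theorem \ref{thm:iff} we must decide when $B_\e u^\dagger\to0$, where $B_\e=\e T(\Sigma+\e^2)^{-1}$.

\paragraph{Part 1.}
For $\fd\sim\Pi$ the variables $\zeta_j=\kappa_j^{-1/2}u_j^\dagger$ are independent and standard normal. By regularity, $Y_n=\sum_{j\ge n}\zeta_jTe_j\to0$ almost surely. Fix an $\fd$ for which this holds. We have
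\[
B_\e u^\dagger=\sum_j\phi(\kappa_j/\e^2)\,\zeta_jTe_j,\qquad\phi(x)=\frac{\sqrt x}{1+x}.
\]
The function $\phi$ vanishes at $0$ and at $\infty$ and has total variation $1$, and $(\kappa_j)$ is monotone. Summation by parts therefore bounds the norm of the sum over $j\ge n$ by $\sup_{j\ge n}\|Y_j\|$, for every $\e$. Each of the first $n-1$ terms tends to zero with $\e$. Letting $n\to\infty$ proves the claim.

\paragraph{Part 2.}
For $k\in\mathbb Z$ let $Q_k=S_{4^{-k}}-S_{4^{-k-1}}$, which is zero for all sufficiently negative $k$. On the range of $Q_k$,
\begin{equation}\label{block}
\|\e(\Sigma+\e^2)^{-1}\|\le4\cdot2^k\,m_k(\e),\qquad m_k(\e):=\min\{2^k\e,(2^k\e)^{-1}\},
\end{equation}
and $\sum_km_k(\e)\le4$. Under \eqref{spectral}, $\|TQ_k\|\lesssim2^{-k(1-\theta)}$. Also $\|Q_kw\|\le2^{-k\theta}\|Q_kw\|_\theta$. Hence, for $w\in X_\theta$,
\[
\|B_\e w\|\lesssim\sum_km_k(\e)\,\|Q_kw\|_\theta .
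\]
This tends to zero, because $\|Q_kw\|_\theta\to0$ as $k\to\infty$ and $m_k(\e)\to0$ for each fixed $k$.

For the converse we may assume $\theta<1$. By the uniform boundedness principle, the operators $B_{2^{-k}}:X_\theta\to\B$, $k\ge0$, have norms bounded by some $C$. Given $w$ in the range of $Q_k$, put $w'=2^k(\Sigma+4^{-k})w$. Then $B_{2^{-k}}w'=Tw$ and $\|w'\|_\theta\le4\cdot2^{-k(1-\theta)}\|w\|$. Thus $\|TQ_k\|\le4C\,2^{-k(1-\theta)}$, and summing a geometric series gives \eqref{spectral}.

\paragraph{Part 3.}
Let $w_\e=\e(\Sigma+\e^2)^{-1}u^\dagger$. If $\|S_tu^\dagger\|=O(t^{1/2})$, then $(w_\e)$ is bounded by \eqref{block}. Its coordinates tend to zero, so $w_\e\to0$ weakly. The operator $T$ of a regular parameter is compact, because its norm on the closed span of $\{e_j:j>n\}$ is at most $\sqrt{\pi/2}\,\E\|\sum_{j>n}g_jTe_j\|$, which tends to zero. Hence $b_\e=Tw_\e\to0$.

Conversely, the BvM property for all regular functionals means that $w_\e\to0$ weakly. Then $\limsup_{\e\to0}\|w_\e\|<\infty$, and $\|S_{\e^2}u^\dagger\|\le2\e\|w_\e\|$ gives the claim. \qed

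\subsection{Proof of Theorem \ref{thm:student}}

Regularity follows from \eqref{dominated}, since $T$ factors through the Hilbert--Schmidt operator $\Sigma^{\theta/2}$. For $s>0$ define
\[
F(s)=\sum_j\frac{\kappa_j}{\kappa_j+s}\,y_j^2,\qquad
J(s)=\sum_j\frac{\kappa_js}{(\kappa_j+s)^2}\,y_j^2,\qquad
D(s)=\sum_j\log\Big(1+\frac{\kappa_j}s\Big).
\]
These are finite for all $s$ on the almost sure event $\{\sum_j\kappa_jy_j^2<\infty\}$, and $F$ and $D$ are nonincreasing. Given $\lambda=\e^2/\tau^2$, the $y_j$ are independent $\NC(0,1+\kappa_j/\lambda)$ variables. So the marginal likelihood of $\lambda$ with respect to $P_0^M$ is $e^{\ell(\lambda)}$, where
\begin{equation}\label{ml}
\ell(\lambda)=\tfrac12F(\lambda)-\tfrac12D(\lambda).
\end{equation}
Its prior integral has $P_0^M$-expectation one, and is therefore almost surely finite. From now on the data are fixed, and we write $\pi(s)=\Pt(\lambda\ge s\,|\,M_\e)$.

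\paragraph{Step I: Reduction to the posterior tail of $\lambda$.}
Draw $\lambda$ from its posterior, independently of $(g_j)$, and couple \eqref{rep} with $G=\sum_jg_jTe_j$. Let $\Delta$ be the left side of \eqref{sure}. By \eqref{dominated} and $1-q_j^{1/2}\le1-q_j$,
\[
\Delta^2\le C_T\,\E\Big[\sum_j\kappa_j^\theta\frac{\lambda^2}{(\kappa_j+\lambda)^2}(1+y_j^2)\,\Big|\,M_\e\Big].
\]
Since $\kappa^\theta s^{1-\theta}\le\kappa+s$,
\[
\kappa^\theta\frac{\lambda^2}{(\kappa+\lambda)^2}=\int_0^\lambda\frac{2\kappa^\theta}{\kappa+s}\,\frac{\kappa s}{(\kappa+s)^2}\,ds
\le2\int_0^\lambda s^{\theta-1}\frac{\kappa s}{(\kappa+s)^2}\,ds .
\]
Moreover $\kappa s/(\kappa+s)^2\le\log(1+\kappa/s)$. Tonelli's theorem now gives
\begin{equation}\label{layer}
\Delta^2\le2C_T\int_0^\infty s^{\theta-1}\big(D(s)+J(s)\big)\,\pi(s)\,ds .
\end{equation}

\paragraph{Step II: Large $J(s)$ forces small $\pi(s)$.}
For $\lambda\ge s$ we have $\ell(\lambda)\le F(s)/2$. For $s/4\le\lambda\le s/2$ we have $\ell(\lambda)\ge F(s/2)/2-D(s/4)/2$. Also
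\[
F(s/2)-F(s)=\sum_j\frac{\kappa_js/2}{(\kappa_j+s/2)(\kappa_j+s)}\,y_j^2\ge\frac{J(s)}2 .
\]
Under the prior, $\lambda/\e^2$ is $\mathrm{Gamma}(a_0,b_0)$. By the exponential Markov inequality it exceeds $x$ with probability at most $4^{a_0}e^{-3b_0x/4}$. It lies in $[x/4,x/2]$ with probability at least $c\,x^{a_0}e^{-b_0x/2}$. The ratio of these probabilities is therefore at most $\rho(x):=C x^{-a_0}e^{-b_0x/4}$, where $C$ depends only on $a_0$ and $b_0$. Comparing the posterior masses of $[s,\infty)$ and $[s/4,s/2]$, we find
\begin{equation}\label{key}
\pi(s)\le\min\big\{1,\,U_\e(s)\,e^{-J(s)/4}\big\},\qquad U_\e(s):=\rho(s/\e^2)\,e^{D(s/4)/2}.
\end{equation}
The function $U_\e$ does not depend on the data.

\paragraph{Step III: Eliminating the data.}
For $x\ge0$ and $U>0$,
\[
x\min\{1,Ue^{-x}\}\le\log(1+U).
\]
Indeed, the supremum of the left side over $x$ is $\log U$ if $U\ge e$. If $U\le e$ it is at most $U/e$, which is at most $\log(1+U)$ by concavity. Next, with $\rho=\rho(s/\e^2)$,
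\[
\log(1+U_\e(s))-\log(1+\rho)=\int_0^{D(s/4)/2}\frac{\rho e^x}{1+\rho e^x}\,dx\le\tfrac12D(s/4)\min\{1,U_\e(s)\}.
\]
Together with \eqref{key}, these bounds give
\[
\big(D(s)+J(s)\big)\pi(s)\le4\log\big(1+\rho(s/\e^2)\big)+3D(s/4)\min\{1,U_\e(s)\}.
\]
Inserting this in \eqref{layer} yields $\Delta\le\eta_\e$, where
\begin{equation}\label{eta}
\eta_\e^2:=8C_T\,\e^{2\theta}\int_0^\infty x^{\theta-1}\log(1+\rho(x))\,dx+6C_T\int_0^\infty s^{\theta-1}D(s/4)\min\{1,U_\e(s)\}\,ds .
\end{equation}
The first integral is finite. Because $0<\theta<1$, we have $\int_0^\infty s^{\theta-1}D(s)\,ds=c_\theta\sum_j\kappa_j^\theta<\infty$. Since $U_\e(s)\to0$ for each $s$, dominated convergence gives $\eta_\e\to0$.

\paragraph{Step IV: Rate and coverage.}
If $\kappa_j\lesssim j^{-p}$, comparison with an integral gives $D(s)\lesssim s^{-1/p}$ for all $s>0$. Let $\e\le1$ and $s_\e=C'\e^{2p/(p+1)}$ with $C'$ large. For $s\ge s_\e$ we have $s\ge\e^2$ and $D(s/4)/2\le b_0s/(8\e^2)$, so $U_\e(s)\lesssim e^{-b_0s/(8\e^2)}$. Splitting the second integral in \eqref{eta} at $s_\e$ gives
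\[
\eta_\e^2\lesssim\e^{2\theta}+s_\e^{\theta-1/p}+\e^{2(\theta-1/p)}\lesssim\e^{2(p\theta-1)/(p+1)} .
\]

Finally, \eqref{sure} implies $\|\bar\Psi-\hat\Psi_\e\|\le\e\eta_\e$. Hence the posterior law of $\e^{-1}(\Psi f-\bar\Psi)$ is within $2\eta_\e$ of $\mu$ in $d_W$. By (A3) there are numbers $\eta'_\e\to0$, not depending on the data, with $|R_\e/\e-z|\le\eta_\e'$, where $z=\Phi^{-1}(1-\gamma)$. Since $\e^{-1}(\hat\Psi_\e-\Psi\fd)\sim\mu$ for every $\fd$, the coverage lies between $\Phi(z-\eta_\e-\eta'_\e)$ and $\Phi(z+\eta_\e+\eta'_\e)$. This proves \eqref{honest}. \qed

\subsection{Proofs of Theorem \ref{thm:semi} and Theorem \ref{thm:main}}

From now on we are in the setting of Section \ref{sec:bvp}, and $m=r+2$.

\begin{lemma}\label{lem:scale}
\begin{enumerate}
\item $X_{s/m}=H^s_0$ with equivalent norms for $1/2<s\le m$, and $\kappa_j\simeq j^{-2m/d}$.
\item If $s>d/2$, then $\|S_th\|_{L^2}\lesssim t^{1/(4m)}\|h\|_{H^s}$ for all $h\in H^s$ and all small $t>0$.
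\end{enumerate}
\end{lemma}

\begin{proof}
By (A5), $X_1=L^{-1}(H^r)=H^m_0$. Take an integer $k>m$. By (A6), $H^m_0=[L^2,H^k_0]_{m/k}$. So by (A4), reiteration and (A6) again, $X_{s/m}=[L^2,H^k_0]_{s/k}=H^s_0$. The numbers $\kappa_j^{-1/m}$ are the min-max values of $\|w\|_{1/m}^2/\|w\|^2_{L^2}$ on $X_{1/m}=H^1_0$. They are therefore comparable to the Dirichlet eigenvalues of $-\Delta$, which are of order $j^{2/d}$ by Weyl's law.

For part 2, suppose first that $h\in H^1$. Put $\chi_\delta(x)=\min\{1,\operatorname{dist}(x,\partial\OC)/\delta\}$. For small $\delta$, the trace inequality on the hypersurfaces parallel to $\partial\OC$ bounds the $L^2$-norm of $h$ on $\{\chi_\delta<1\}$ by a multiple of $\delta^{1/2}\|h\|_{H^1}$. Hence $\chi_\delta h\in H^1_0$ has $H^1$-norm $\lesssim\delta^{-1/2}\|h\|_{H^1}$. By \eqref{jackson} and part 1,
\[
\|S_th\|\le\|(1-\chi_\delta)h\|+t^{1/(2m)}\|\chi_\delta h\|_{1/m}\lesssim\big(\delta^{1/2}+t^{1/(2m)}\delta^{-1/2}\big)\|h\|_{H^1}.
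\]
The choice $\delta=t^{1/(2m)}$ proves the claim for $s\ge1$. There remains the case $d=1$, $1/2<s<1$. Write $h=h_0+h_1$, where $h_1$ is affine on each component of $\OC$ and has the same boundary values as $h$. Then $\|h_1\|_{H^1}+\|h_0\|_{H^s}\lesssim\|h\|_{H^s}$. The previous case applies to $h_1$, and \eqref{jackson} applies to $h_0\in X_{s/m}$.
\end{proof}

For $0\le\alpha\le r$ and $\theta=(\alpha+2)/m$, the lemma gives $A(H^\alpha)=H^{\alpha+2}_0=X_\theta$. Let $\FC$ be a closed subspace of $H^\beta_0$, $\beta\ge2$. Then $\Psi=TA$ with $Tw=\langle w,L\,\cdot\rangle_{L^2}\in\FC^*$. If $\Psi$ is regular, Theorem \ref{thm:when}.2 shows that the BvM property holds in $\FC^*$ at every $\fd\in H^\alpha$ if and only if
\begin{equation}\label{crit}
\sup_{\psi\in\FC,\ \|\psi\|_{H^\beta}\le1}\|S_tL\psi\|_{L^2}=O\big(t^{(r-\alpha)/(2m)}\big)\qquad\text{as }t\to0 .
\end{equation}
For $\alpha=r$ this is always true. The case $\alpha>r$ of both theorems follows from the case $\alpha=r$, so we assume $\alpha\le r$ below.

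\paragraph{Proof of Theorem \ref{thm:semi}.}
Let $\alpha<r$, $h=L\psi$ and $\vartheta=(r-\alpha)/m\in(0,1)$. By \eqref{crit}, with $\FC$ the span of $\psi$, we must show that \eqref{maxclass} is equivalent to $\|S_{t^2}h\|=O(t^\vartheta)$. One direction follows from $\|S_{t^2}h\|\le\|h-v\|+t\|v\|_1$. For the other, let $t=2^{-n}$ and $v=h-S_{t^2}h$. Then $\|h-v\|\lesssim t^\vartheta$ and
\[
\|v\|_1\le\sum_{k<n}2^{k+1}\|Q_kh\|\lesssim\sum_{k<n}2^{k(1-\vartheta)}\lesssim t^{\vartheta-1}.
\]
This gives \eqref{maxclass} for dyadic $t$, and hence for all $t$ by monotonicity.

Condition \eqref{maxclass} says that $h\in(L^2,H^m_0)_{\vartheta,\infty}$, a space contained in $(L^2,H^m)_{\vartheta,\infty}=B^{r-\alpha}_{2,\infty}$. If $h$ has compact support, membership of the two spaces is equivalent: multiply $v$ by a smooth cut-off equal to one on the support of $h$. Finally, by interpolation of (A5), $L\psi\in B^{r-\alpha}_{2,\infty}$ if and only if $\psi\in B^{r+2-\alpha}_{2,\infty}$. \qed

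\paragraph{Proof of Theorem \ref{thm:main}, part 1.}
The operator $T$ is the adjoint of $L:\FC\to L^2$, and $\|L\psi\|_{L^2}\simeq\|\psi\|_{H^2}$ on $H^2_0$. So, for $\beta\ge2$, $\Psi$ is regular if and only if the embedding $\FC\to H^2$ is Hilbert--Schmidt. By (A7) this is the case when $\beta>2+d/2$.

Let $\beta=2+d/2$, and let $V$ be an open ball with closure in the interior of $K$. By extension, cut-off and restriction, the embedding $H^\beta(V)\to H^2(V)$ factors through $H^\beta_K\to H^2$. The former is not Hilbert--Schmidt, so neither is the latter. Regularity for a smaller $\beta$ would imply regularity for $\beta=2+d/2$, by restriction. Part 1 now follows from Theorem \ref{thm:iff}.1.

\paragraph{Part 2, sufficiency.}
Let $s=\min\{\beta-2,m\}$. Then $s>1/2$ and $s\ge r-\alpha$. The operator $L$ maps $H^\beta_{00}$ boundedly into $H^s_0=X_{s/m}$. By \eqref{jackson}, the left side of \eqref{crit} is $O(t^{s/(2m)})$, as required.

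\paragraph{Part 2, necessity.}
Take a nonzero smooth $\chi$ supported in the interior of $K$, and set
\[
\psi_n(x)=\chi(x)\cos(nx_1),\qquad h_n=L\psi_n,\qquad f_n=Lh_n,\qquad\e_n=n^{-m}.
\]
For each $s\in\R$ and large $n$, the Fourier transform shows that $\|\psi_n\|_{H^s(\R^d)}\simeq n^s$. Hence $\|h_n\|_{L^2}\simeq n^2$ and $\|f_n\|_{H^\alpha}\lesssim n^{\alpha+4}$. Also $f_n\in H^\alpha_K$ and $Af_n=h_n$. Since $V_\Pi=H^r$,
\[
\langle\Sigma h_n,h_n\rangle=\E^\Pi\langle f,\psi_n\rangle^2=\sup_{\|v\|_{V_\Pi}\le1}\langle v,\psi_n\rangle^2\lesssim\|\psi_n\|^2_{H^{-r}(\R^d)}\lesssim n^{-2r}.
\]
We also have $\e_n^2\|h_n\|^2\simeq n^{-2r}$. The Cauchy--Schwarz inequality gives
\[
\e_n\big\langle(\Sigma+\e_n^2)^{-1}Af_n,L\psi_n\big\rangle\ge\frac{\e_n\|h_n\|^4}{\langle(\Sigma+\e_n^2)h_n,h_n\rangle}\gtrsim n^{r+6}.
\]
Thus the linear map $\fd\mapsto b_{\e_n}$ from $H^\alpha_K$ to $(H^\beta_K)^*$ has norm $\gtrsim n^{r+2-\alpha-\beta}$, which tends to infinity. By the uniform boundedness principle there is an $\fd\in H^\alpha_K$ with $\sup_n\|b_{\e_n}\|=\infty$. The same then holds in $(H^\beta_{00})^*$. Theorem \ref{thm:iff} and Corollary \ref{cor:uq} complete the proof.

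\paragraph{Part 3.}
If $\alpha\ge r-1/2$, then \eqref{crit} holds for $\FC=H^\beta_0$ by Lemma \ref{lem:scale}.2 with $s=\beta-2$. Let $\alpha<r-1/2$ and $\psi=L^{-1}1\in H^\beta_0$. If the BvM property held for $\psi$ at all $\fd\in H^\alpha$, then \eqref{crit} would give $\|Q_k1\|\lesssim2^{-k(r-\alpha)/m}$. For $1/2<s<r-\alpha$ we would get
\[
\|1\|_{s/m}^2\lesssim\sum_k4^{ks/m}\|Q_k1\|^2<\infty .
\]
By Lemma \ref{lem:scale}.1, the constant function $1$ would have zero trace, which is false. \qed

\subsection{Proofs of Corollary \ref{cor:diam} and Theorem \ref{thm:adapt}}

Put $\theta_0=2/m$. By (A5) and Lemma \ref{lem:scale}, $\|f\|_{L^2}\simeq\|Af\|_{\theta_0}$.

\paragraph{Proof of Corollary \ref{cor:diam}.}
Here $\lambda=\e^2$ and $\alpha=r-d/2$. Under the posterior, $f-\bar f$ has the law of $\e\sum_jq_j^{1/2}g_jLe_j$. Splitting the following sum at $j\simeq\e^{-d/m}$, we find
\[
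\sigma_\e^2\simeq\e^2\sum_jq_j\kappa_j^{-\theta_0}\simeq\e^{(2r-d)/m}=\e^{2\alpha/m},\qquad m=\alpha+2+d/2 .
\]
Since $q_j\le(\kappa_j/\e^2)^{\theta_0}$, the largest eigenvalue of the posterior covariance is at most a multiple of $\e^2\sup_jq_j\kappa_j^{-\theta_0}\le\e^{2r/m}=o(\sigma_\e^2)$. The posterior variance of $\|f-\bar f\|_{L^2}^2$ is therefore $o(\sigma_\e^4)$. By Chebyshev's inequality, $\|f-\bar f\|_{L^2}\le\frac32\sigma_\e$ with posterior probability tending to one.

The same bound holds, with $\Pd$-probability tending to one, for the random part $\e\sum_jq_j\xi_jLe_j$ of $\bar f-\fd$, whose covariance is smaller. With $\vartheta=\alpha/m$, the squared norm of the remaining part is at most a multiple of
\[
\sum_j\kappa_j^{-\theta_0}(1-q_j)^2(u_j^\dagger)^2
=\e^{2\vartheta}\sum_j\frac{(\kappa_j/\e^2)^\vartheta}{(1+\kappa_j/\e^2)^2}\,\kappa_j^{-\theta_0-\vartheta}(u^\dagger_j)^2=o(\sigma_\e^2).
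\]
The last step is dominated convergence, as $u^\dagger\in X_{\theta_0+\vartheta}$. So the $L^2$-ball has credibility and coverage tending to one. The claims now follow from Theorem \ref{thm:main} and Corollary \ref{cor:uq}. \qed

\paragraph{Proof of Theorem \ref{thm:adapt}, part 1.}
Take $s=\beta-2$ if $\beta<r+4$, and any $s\in(d/2,m)$ otherwise. Put $\theta=s/m$ and $p=2m/d$. Then $0<\theta<1$, $p\theta>1$ and $\kappa_j\simeq j^{-p}$. For $\psi\in H^\beta_{00}$, Lemma \ref{lem:scale} gives
\[
|\langle w,L\psi\rangle|\le\|w\|_{-\theta}\|L\psi\|_\theta\lesssim\|w\|_{-\theta}\|\psi\|_{H^\beta}.
\]
Thus \eqref{dominated} holds. Theorem \ref{thm:student} applies, with $(p\theta-1)/(p+1)=(s-d/2)/(m+d/2)$.

\paragraph{Part 2.}
We use a direct version of the usual prior mass argument; compare \cite{RS}. Put $\theta_1=(\alpha+2)/m\le1$, so that $u^\dagger\in X_{\theta_1}$. Let $\delta=\e^{\alpha/(\alpha+2+d/2)}$ and $n=\lceil\e^{-d/(\alpha+2+d/2)}\rceil$. By Lemma \ref{lem:scale},
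\begin{equation}\label{balance}
\kappa_n^{\theta_1}\simeq n\e^2,\qquad n\e^2\kappa_n^{-\theta_0}\simeq\delta^2,\qquad\kappa_n/\e^2\simeq n^{1-2(r-\alpha)/d}.
\end{equation}
Write $z_j=u_j^\dagger/\e$ and $v_j=(u_j-u_j^\dagger)/\e$, and let $\Lambda(f)=p_f/p_{\fd}=\exp\sum_j(v_j\xi_j-v_j^2/2)$. We regard $\Pt$ as the joint prior of $(f,\lambda)$.

We first bound $\int\Lambda\,d\Pt$ from below. Let $q_j=q_j(\kappa_n)$. We have $\log p_{\fd}=\sum_j(z_j\xi_j+z_j^2/2)$ and $y_j^2\ge z_j^2+2z_j\xi_j$. So, by \eqref{ml}, for all $\lambda\in[\kappa_n/2,\kappa_n]$,
\[
\ell(\lambda)-\log p_{\fd}\ge-\sum_j(1-q_j)\big(z_j\xi_j+z_j^2/2\big)-\tfrac12D(\kappa_n/2).
\]
Here $D(\kappa_n/2)\lesssim n$. Since $1-q_j\le(\kappa_n/\kappa_j)^{\theta_1}$, \eqref{balance} gives $\sum_j(1-q_j)z_j^2\lesssim n$, and this also bounds the variance of the Gaussian term. The prior probability of $\lambda\in[\kappa_n/2,\kappa_n]$ is $\gtrsim x^{a_0}e^{-b_0x}$ with $x=\kappa_n/\e^2$, which is at least $e^{-Cn}$ by \eqref{balance}. Hence, for some $C_1$, we have $\int\Lambda\,d\Pt\ge e^{-C_1n}$ with probability tending to one.

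The event $\Omega_n=\{\sum_{j\le n}\xi_j^2\le2n\}$ has probability tending to one. We use $v_j\xi_j\le\xi_j^2+v_j^2/4$ for $j\le n$, and integrate out the $\xi_j$ with $j>n$. For any measurable set $B$ this gives
\[
\E_{\fd}\Big[1_{\Omega_n}\int_B\Lambda\,d\Pt\Big]\le e^{2n}I(B),\qquad I(B):=\int_B\exp\Big(-\frac14\sum_{j\le n}v_j^2\Big)d\Pt .
\]
By Markov's inequality, $\Pt(B\,|\,M_\e)\to0$ in probability whenever $I(B)\le e^{-C_2n}$, where $C_2=C_1+3$. We check this for three sets.

For $B_1=\{\sum_{j\le n}v_j^2>4C_2n\}$ it is immediate.

Let $B_2=\{\lambda\le c\kappa_n\}$. Given such a $\lambda$, the variables $v_1,\dots,v_n$ are independent and Gaussian, with variances $\kappa_j/\lambda\ge1/c$. Hence $I(B_2)\le(1+1/(2c))^{-n/2}\le e^{-C_2n}$ for $c$ small.

Let $B_3=\{\lambda>c\kappa_n,\ \sum_{j>n}\kappa_j^{-\theta_0}u_j^2>C_3n\e^2\kappa_n^{-\theta_0}\}$. Given $\lambda>c\kappa_n$, the sum is stochastically smaller than $c^{-1}\e^2\kappa_n^{-\theta_0}\sum_{j>n}c_jg_j^2$, where $c_j=(\kappa_j/\kappa_n)^{1-\theta_0}\le1$. We have $\sum_{j>n}c_j\lesssim n$ because $2r/d>1$, and
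\[
\E\exp\Big(\frac14\sum_{j>n}c_jg_j^2\Big)\le\exp\Big(\frac12\sum_{j>n}c_j\Big).
\]
Hence $I(B_3)\le\Pt(B_3)\le e^{-C_2n}$ for $C_3$ large.

Outside $B_1\cup B_2\cup B_3$, \eqref{balance} yields
\[
\|u-u^\dagger\|_{\theta_0}^2\le\e^2\kappa_n^{-\theta_0}\sum_{j\le n}v_j^2+2\sum_{j>n}\kappa_j^{-\theta_0}u_j^2+2\kappa_n^{\theta_1-\theta_0}\|u^\dagger\|_{\theta_1}^2\lesssim\delta^2 .
\]
Since $\|f-\fd\|_{L^2}\simeq\|u-u^\dagger\|_{\theta_0}$, the proof is complete. \qed

\appendix
\section{Gaussian measures, interpolation and elliptic regularity}\label{app}

We list the standard results used above. Here $\B$ is a separable Banach space, $x_j\in\B$, and $\OC$ is a bounded smooth domain.

\begin{itemize}
\item[(A1)] The series $\sum_jg_jx_j$ converges almost surely if and only if $x^*\mapsto\exp(-\frac12\sum_j\langle x_j,x^*\rangle^2)$ is the characteristic functional of a Borel probability measure on $\B$. It then also converges in $L^1$ (It\^o--Nisio; see \cite[Chapters 2 and 3]{LT}).

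\item[(A2)] If $|c_j|\le|c_j'|$ are real numbers and $\sum_jc_j'g_jx_j$ converges, then so does $\sum_jc_jg_jx_j$, and $\E\|\sum_jc_jg_jx_j\|\le\E\|\sum_jc'_jg_jx_j\|$ (contraction principle, \cite[Chapter 4]{LT}).

\item[(A3)] A centred Gaussian measure $\mu\ne\delta_0$ on $\B$ is log-concave, has no atom, and its support is a nonzero linear subspace \cite[Chapters 3 and 4]{Bogachev}. Consequently $t\mapsto\mu(\|x\|\le t)$ is continuous and strictly increasing on $[0,\infty)$.

\item[(A4)] The domains of the powers of a positive self-adjoint operator form a complex interpolation scale. In particular $X_\theta=[X_0,X_1]_\theta$, and these spaces depend on $X_1$ only up to equivalence of norms \cite[Chapter 1]{LM}.

\item[(A5)] For $s\ge0$, the map $L:H^{s+2}_0\to H^s$ is an isomorphism, and $L^{-1}$ is self-adjoint on $L^2$ \cite[Chapter 2]{LM}.

\item[(A6)] For an integer $k\ge1$ and $1/2<s<k$, we have $[L^2,H^k_0]_{s/k}=H^s_0$, where the subscript refers to zero trace only (Grisvard \cite{Grisvard}; see also \cite[Section 4.3.3]{Triebel}). For $0\le s_0<s_1$ and $0<\vartheta<1$, we have $(H^{s_0},H^{s_1})_{\vartheta,\infty}=B_{2,\infty}^{(1-\vartheta)s_0+\vartheta s_1}$ \cite[Section 4.3.1]{Triebel}.

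\item[(A7)] For $s_1>s_0$, the singular values of the embedding $H^{s_1}\to H^{s_0}$ are of order $j^{-(s_1-s_0)/d}$ \cite[Section 3.3]{ET}. It is therefore Hilbert--Schmidt if and only if $s_1-s_0>d/2$. The same holds on a closed manifold.
\end{itemize}

\end{document}
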